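\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DK}{\mathcal{DK}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\uboxd}{\overline{\dim}_B}
\DeclareMathOperator{\lboxd}{\underline{\dim}_B}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{Sharp bounds for dipole Kakeya sets in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small a set $A\subset\R^n$ with $A-A\supset S^{n-1}$ can be when $n$ is large. The least possible upper box dimension is $\frac n2-o(1)$, asymptotically the same as is needed for $A-A$ to contain a solid ball. The least possible lower box dimension is exactly $\frac{n(n-1)}{2n-1}$ for all large $n$, and also for $n=2$. The proofs rest on an incidence estimate for spheres that improves on the classical Fourier bound and is attained by Lenz's configuration.
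\end{abstract}

\section{Introduction}

This paper concerns \emph{dipole Kakeya sets}: bounded sets $A\subset\R^n$ with $A-A\supset S^{n-1}$, so that $A$ contains the two ends of a unit segment in each direction. They were introduced by Shmerkin and Yu \cite{SY}, following a question of A.~Chang, and we write $\DK_n$ for the family of all of them. Their Hausdorff dimension can vanish, and the quantities of interest are
\[
\underline d_n=\inf_{A\in\DK_n}\lboxd A,\qquad \overline d_n=\inf_{A\in\DK_n}\uboxd A .
\]
Counting pairs of cubes gives $\underline d_n\ge (n-1)/2$. At the other end, dimension $n/2$ already allows $A-A$ to contain the whole unit ball (\S\ref{ss:ball}), so $\overline d_n\le n/2$. Where the two numbers lie between these extremes reflects how much additive structure the sphere has. Shmerkin and Yu proved that $\underline d_2\ge 4/7$, that $\overline d_2\le 3/4$, and that
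\begin{equation}\label{eq:SY}
\underline d_n\le\frac{n(n-1)}{2n-1}=\frac n2-\frac14+O\Big(\frac1n\Big)\qquad(n\ge2).
\end{equation}
They asked whether their planar examples are optimal, and left open whether $(n-1)/2$ can be improved for any $n\ge3$. We prove the following.

\begin{thm}\label{MAIN}
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is $C_\eps$, independent of $n$, such that every $A\in\DK_n$ satisfies
\[
\lboxd A\ge \frac n2-\eps\qquad\text{or}\qquad \uboxd A\ge n-C_\eps .
\]
In particular, $\overline d_n=n/2-o(1)$ as $n\to\infty$.
\item[(b)] There is $n_0$ such that for all $n\ge n_0$, and also for $n=2$,
\[
\underline d_n=\frac{n(n-1)}{2n-1}.
\]
\item[(c)] For every $n\ge3$ we have $\underline d_n\ge (n-1)/2+1/35$.
\end{enumerate}
\end{thm}

Part (a) says that covering the sphere is asymptotically no cheaper than covering the ball. A set can make a fixed saving at some scales only by being almost full-dimensional at others. The bound $n/2-o(1)$ also holds for packing dimension, see \S\ref{ss:a}. The case $n=2$ of (b) answers the second question in \cite[Problem 1.2]{SY}.

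A recent preprint of C\'ordoba and Sun \cite{CS} states the equality in (b) for every $n$. Its proof uses the assertion that any $n$ cubes of side $\delta$ which are $8\delta$-separated are joined by dipoles to only boundedly many common cubes. This assertion is false (\S\ref{ss:discs}), and we do not use that paper. The bound for $\overline d_n$ in (a) exceeds the one claimed there by $1/4-o(1)$.

For finite sets in high dimensions, Erd\H{o}s \cite{Er} showed that the number of unit distances is asymptotically maximised by Lenz's configurations, which lie on circles in orthogonal planes. In the continuous problem, studied in \cite{OO}, the general tool has been Falconer's estimate \cite{Fa}, which uses only curvature and is sharp for paraboloids \cite{IS}. Curvature cannot be enough here, since in odd dimensions the paraboloid attains the trivial exponent $(n-1)/2$ (\S\ref{ss:parab}). The recent solution of Falconer's conjecture \cite{OAI} concerns the length of the distance set and does not bound the frequency of one distance.

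Our starting point is that a set of about $\delta^{-n/2}$ cubes with $\delta^{-(n-1)}$ unit distances is extremal for the uncertainty principle up to a factor $\delta^{-C}$. For fixed $n$ this loss is ruinous. However, $C$ does not depend on $n$, and neither do the exponents in the basic theorems of additive combinatorics. We can therefore split the set into pieces of small doubling. Two pieces with an excess of unit distances resonate at many frequencies, and then each is almost invariant under translations along a large subspace (Section \ref{s:res}). The Euclidean form is non-degenerate on every subspace, and this gains a factor $\delta^{1/2}$ over Falconer's estimate (Section \ref{s:inc}), which is exactly what two spheres in orthogonal subspaces allow. The use of additive energy in uncertainty principles appears in \cite{DZ}, and our comparison of two scales is in the spirit of the high--low method \cite{GSW}.

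The constant $n_0$ is effective but very large, and we have not computed it. The following remains open.

\begin{prob}
Does the equality in Theorem \ref{MAIN}(b) hold for $3\le n<n_0$? Is $\overline d_n=n/2$ for all large $n$?
\end{prob}

\section{Preliminaries}

\subsection{Box dimensions}
We write $N_r(F)$ for the least number of cubes of side $r$ that cover a bounded set $F$. Then $\lboxd F$ and $\uboxd F$ are the lower and upper limits of $\log N_r(F)/\log(1/r)$ as $r\to0$.

\subsection{Notational conventions}
The scale $\delta$ is always small in terms of all other parameters, including $n$. We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$ with $C$ independent of $\delta$; here $C$ may depend on $n$. We write
\[
X\preceq Y\quad\text{if}\quad X\le\delta^{-C}Y,
\]
where $C$ depends only on the given numerical parameters ($K,L,\eps,\kappa$) of the statement at hand, and \emph{not on $n$}. Thus $X\lesssim Y$ implies $X\preceq Y$.

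A \emph{$\delta$-set} is a non-empty union of cubes of the grid $\delta\mathbb Z^n$ contained in $B(0,2)$. For $E\subset\R^n$ we put $|E|=\delta^{-n}\Leb(E)$. Norms, inner products, convolutions, densities and entropies on $\R^n$ refer to the measure $\delta^{-n}dx$ unless we say otherwise. The uniform probability measure on $E$ is $m_E$. For a measure $\mu$ we write $\|\mu\|$ for its total variation and
\[
\mu^*(r)=\sup_z\mu(B(z,r)).
\]
Finally, $e(t)=e^{2\pi it}$ and $\I_\delta=[1/(4\delta),1/\delta]$.

\subsection{Sumsets}
We use the following facts from \cite[Chapter 2]{TV}. Ruzsa's triangle inequality says that
\begin{equation}\label{eq:ruzsa}
|E-G|\,|F|\le|E-F|\,|F-G|.
\end{equation}
His covering lemma says that $E$ is covered by at most $|E\pm F|/|F|$ translates of $F-F$. A $\delta$-set $\Gamma$ is \emph{$K$-structured} if $|\Gamma+\Gamma|\le\delta^{-K}|\Gamma|$. In that case $|k\Gamma-k\Gamma|\preceq|\Gamma|$ for each fixed number $k$ of summands.

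We say that such a set $\Gamma$ \emph{controls} $E$ if $E$ is covered by $\preceq1$ translates of $\Gamma-\Gamma$. By the above, this is equivalent to $|E+\Gamma|\preceq|\Gamma|$, and sums and differences of boundedly many controlled sets are controlled. Translating $F\cap B(z,r)$ by a $3r$-separated subset of $E$ shows that
\begin{equation}\label{eq:local}
N_r(E)\,\sup_z|F\cap B(z,r)|\lesssim|E+F|.
\end{equation}

A \emph{$K$-decomposition} of a $\delta$-set $A$ is a partition into $K$-structured sets, called \emph{pieces}, each of size at least $\delta^K|A|$. The Balog--Szemer\'edi--Gowers theorem says that a finite set $Z\subset\mathbb Z^n$ with at least $(\#Z)^3/Q$ additive quadruples has a subset of relative size $\gtrsim Q^{-C}$ and doubling $\lesssim Q^C$, with $C$ absolute. Applying it repeatedly gives an absolute constant $K_0\ge4$ such that every $\delta$-set splits as
\begin{equation}\label{eq:bsg}
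A=A_0\sqcup\Gamma_1\sqcup\Gamma_2\sqcup\cdots,\qquad \|1_{A_0}*1_{A_0}\|_2^2\le\delta^{11}|A|^3,
\end{equation}
where the $\Gamma_i$ are $K_0$-structured and $|\Gamma_i|\ge\delta^{K_0}|A|$.

\subsection{Bilinear exponential sums}
For finite measures $\mu,\nu$ on $\R^n$ put
\[
b_\lambda(\mu,\nu)=\sup_{|f|,|g|\le1}\Big|\iint e(\lambda x\cdot y)f(x)g(y)\,d\mu(x)\,d\nu(y)\Big|,
\]
and abbreviate $b_\lambda(\Gamma,\Gamma')=b_\lambda(m_\Gamma,m_{\Gamma'})$. This quantity is even in $\lambda$. It is monotone, subadditive and translation invariant in each measure.

\begin{lma}\label{l:bias}
Let $\mu,\nu$ be supported in a ball of radius $O(1)$, and let $\lambda\ge1$.
\begin{enumerate}
\item[(a)] Moving the mass of $\mu$ by distances $O(1/\lambda)$ changes $b_\lambda(\mu,\nu)$ by at most a constant factor.
\item[(b)] $b_\lambda(\mu,\nu)^2\lesssim\lambda^n\|\mu\|\,\|\nu\|\,\mu^*(1/\lambda)\,\nu^*(1/\lambda)$.
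\item[(c)] If $\Gamma$ is a $\delta$-set and $\tau$ is a probability measure on a compact set $E$, then $b_\lambda(m_\Gamma,\nu)\le|\Gamma-E|\,|\Gamma|^{-1}b_\lambda(\tau,\nu)$.
\end{enumerate}
\end{lma}

\begin{proof}
For (a), if $x$ is moved to $x'$, expand $e(\lambda(x-x')\cdot y)$ as a power series in the bounded vectors $\lambda(x-x')$ and $y$, and condition each term on $x'$. For (b), use (a) to average both measures over balls of radius $1/\lambda$, and apply Plancherel's theorem. For (c), use the identity $\int F(x)\,dx=\int_{\Gamma-E}\int F(z+u)\,d\tau(u)\,dz$, valid for $F$ supported on $\Gamma$.
\end{proof}

\subsection{Distance measures}
Given $\mu,\nu$, let $\sigma$ be the image of $\mu\times\nu$ under $(x,y)\mapsto|x-y|^2/2$. Then $|\hat\sigma(\lambda)|\le b_\lambda(\mu,\nu)$. Fix an even Schwartz function $\psi$ on $\R$ with $\hat\psi=1$ on $[-\frac12,\frac12]$ and $\supp\hat\psi\subset[-1,1]$. Put $\psi_r=r^{-1}\psi(\cdot/r)$ and
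\[
D(r)=\sigma^*(r)/r,\qquad \Delta(r)=\|\sigma*(\psi_r-\psi_{2r})\|_\infty .
\]
For probability measures on $B(0,2)$ and dyadic $r\le1$ we have
\begin{equation}\label{eq:LP}
\Delta(r)\lesssim D(r),\qquad \Delta(r)\lesssim\int_{\I_r}|\hat\sigma|,\qquad 1\lesssim D(r)\lesssim1+\sum_{\substack{r\le\rho\le1\\ \rho\text{ dyadic}}}\Delta(\rho).
\end{equation}
For the last bound, compare with a Fej\'er kernel to get $D(r)\lesssim\|\sigma*\psi_r\|_\infty$, and telescope.

\section{Sets that resonate at many frequencies}\label{s:res}

Call a $\delta$-set $\Gamma$ \emph{$(K,\eps)$-non-resonant} if $b_\lambda(\Gamma,\Gamma)\le\delta^K$ for all $\lambda\ge\delta^{-\eps}$. We show that a structured set which resonates with another one at many frequencies cannot resonate with itself.

\begin{prop}\label{p:res}
Given $\kappa,\eps\in(0,1)$ and $K\ge1$, there are $\eta\in(0,1)$ and $N$, independent of $n$, with the following property. Let $\Gamma,\Gamma'$ be $K$-structured, with $|\Gamma|\ge\delta^{-N}$ and
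\begin{equation}\label{eq:joint}
N_r(\Gamma)N_r(\Gamma')\ge\delta^Kr^{-n}\qquad(\delta\le r\le1).
\end{equation}
Suppose that $b_\lambda(\Gamma,\Gamma')\ge\delta^K$ for all $\lambda$ in a $\delta^{\eta-1}$-separated subset of $\I_\delta$ with at least $\delta^{-\kappa\eta}$ elements. Then $\Gamma$ is $(K,\eps)$-non-resonant.
\end{prop}

\subsection{Generating an interval}
Let $\langle S\rangle_\ell$ be the set of numbers obtained from $S\cup\{0\}$ by at most $\ell$ additions, subtractions and multiplications. The next lemma is a weak form of Bourgain's discretised ring theorem \cite{Bo}. We give a proof, adapted from the argument of Edgar and Miller \cite{EM}.

\begin{lma}\label{l:ring}
For $\kappa\in(0,1)$ there is $C_\kappa\ge1$, and for $\eta>0$ there is $\ell=\ell(\kappa,\eta)$, as follows. If $S\subset[-4,4]$ is $\delta^\eta$-separated and $\#S\ge\delta^{-\kappa\eta}$, then each $z$ with $|z|\le\delta^{C_\kappa\eta}$ is within $\delta$ of $\langle S\rangle_\ell$.
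\end{lma}

\begin{proof}
Put $\rho=\delta^\eta$. Below, $c,C>0$ depend only on $\kappa$ and change from line to line. Call $k$ \emph{good} if there is $\xi\in\R^k$ with $|\xi|\le\rho^{-C}$ such that every $z\in[0,1]$ satisfies $|\xi\cdot a(z)-z|\le\rho^c$ for some $a(z)\in\langle S\rangle_C^k$. We use the maximum norm on $\R^k$.

We first show that $k=\lceil6/\kappa\rceil$ is good. Choose an interval $J$, of length $l\in[\rho,8]$, that maximises $\#(S\cap J)\,l^{-\kappa/2}$. Then $\#(S\cap J)\gtrsim\rho^{-\kappa/2}$, so $r:=\rho/l\lesssim\rho^{\kappa/2}$. The uniform measure $\mu$ on $l^{-1}(S\cap J)$ satisfies $\mu^*(t)\lesssim t^{\kappa/2}$ for $t\ge r$. Hence, for independent uniform $\xi_i\in[0,1]$,
\[
\E\prod_{i=1}^k|\hat\mu(\xi_it)|^2\lesssim\max(r,1/|t|)^3.
\]
Let $g$ be the law of $\sum\xi_i(x_i-x_i')$, with the $x_i,x_i'$ independent of law $\mu$, convolved with a non-negative positive definite smooth bump of width $r$. For some $\xi$ we have $\int|t|\hat g(t)\,dt\lesssim1$, so $g$ is $O(1)$-Lipschitz. As $g(0)=\max g\gtrsim1$, it is positive on an interval $[0,c]$. Thus $k$ is good, with the vector $\xi/(cl)$.

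Now suppose that $k\ge2$ is good, with error $\omega=\rho^c$. Put $H=\sup_z|a(z)|\gtrsim\rho^C$. Each vector $b=a(z+z')-a(z)-a(z')$ has $|\xi\cdot b|\le3\omega$. If one of them has $|b|\ge\omega^{1/2}H$, say $|b|=|b_k|$, then the identity
\[
\xi\cdot a=\sum_{i<k}\frac{\xi_i}{b_k}(a_ib_k-a_kb_i)+\frac{a_k}{b_k}\,\xi\cdot b
\]
shows that $k-1$ is good. Otherwise $u(z)=a(z)-za(1)$ is bounded, vanishes at $1$, and is additive up to $\omega^{1/2}H$. Then $u(2z\bmod1)=2u(z)+O(\omega^{1/2}H)$, which forces $\sup|u|\lesssim\omega^{1/2}H$. So $|a(1)|\gtrsim H$, and the largest coordinate of $a(1)$ shows that $1$ is good. By induction, $1$ is good in all cases.

Consequently $\langle S\rangle_C$ is $\rho^cH$-dense in $[-H,H]$ for some $\rho^C\le H\lesssim1$. After multiplying by the smallest positive difference of $S$, we may assume that $H\le\rho^{\kappa/2}$. For $j\ge j_0=\lceil2C/c\rceil$, consecutive intervals $[(\rho^{c/2}H)^j,H^j]$ overlap. Taking $j$th powers with $j\le2/(\kappa\eta)$, we therefore approximate any $z$ with $\delta\le|z|\le\rho^{Cj_0}$ to within $O(\rho^{c/2}|z|)$. Repeating this on the error a bounded number of times finishes the proof.
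\end{proof}

\subsection{Sets almost invariant under dilations}
The next lemma is where we use that the inner product is positive definite. Its first step uses the entropic dichotomy between sums and fibres of Gowers, Green, Manners and Tao \cite{GGMT}; compare also Schoen \cite{Sch}.

\begin{lma}\label{l:module}
Given $K\ge1$ and $\eps\in(0,1)$, there is $N$, independent of $n$, as follows. Let $\Gamma$ be a $\delta$-set with $N_{\delta^\eps}(\Gamma)\ge\delta^{-N}$ and
\[
|\Gamma+s\Gamma|\le\delta^{-K}|\Gamma|\qquad\text{whenever }|s-1|\le\delta^\eps.
\]
Then $\Gamma$ is $(K,8\eps)$-non-resonant.
\end{lma}

\begin{proof}
Let $h$ denote differential entropy divided by $\log(1/\delta)$. An \emph{ensemble} is a probability distribution $P$ on the set of probability densities on $\R^n$. For independent samples $p_1,p_2,\dots$ from $P$, put
\[
h_k(P)=\E\,h(p_1*\dots*p_k),\qquad d(P)=h_2(P)-h_1(P)\ge0.
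\]
Given the $p_i$, let $W_i$ be independent with densities $p_i$. Let $P^+$ be the distribution of $p_1*p_2$, and let $P^-$ be the distribution of the conditional density of $W_1$ given $W_1+W_2$.

We start from the distribution of $m_{s\Gamma}$, with $\log s$ uniform on $[-\delta^\eps/2,\delta^\eps/2]$. It has $d\le C_0=C_0(K)$. Every ensemble obtained from it by boundedly many operations $\pm$ has finite entropies and the following properties.
\begin{enumerate}
\item[(i)] Its samples are supported on sets controlled by $\Gamma$, inside a ball of radius $O(1)$.
\item[(ii)] With probability $1-O(\delta)$, a sample satisfies $\|p\|_\infty\preceq1/|\Gamma|$.
\item[(iii)] Dilation by any $t\in[1,1+\delta^{2\eps}]$ changes it by $O(\delta^\eps)$ in total variation.
\end{enumerate}
Indeed, (ii) passes to $P^-$ because $(p_1*p_2)(W_1+W_2)\ge\delta/|\{p_1*p_2>0\}|$ with probability at least $1-\delta$. Property (iii) is preserved because both operations commute with dilations.

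\emph{Step 1: an ensemble whose sums grow slowly.} With all entropies conditioned on the $p_i$, the chain rule gives $h_1(P^+)+h_1(P^-)=2h_1(P)$ and
\begin{align*}
2h_2(P)&=h(W_1+W_3,\,W_2+W_4)\\
&\ge h(W_1+\dots+W_4)+h(W_1+W_3\mid W_1+W_2,\,W_3+W_4)=h_2(P^+)+h_2(P^-).
\end{align*}
Hence $d(P^+)+d(P^-)\le2d(P)$.

Put $\theta=\eps/8$ and fix $k$ with $C_0\le2^{k-1}\theta$. Given the current ensemble $P$, let $P_i$ be the result of applying $+$ to it $i$ times. If $d(P_i^-)\le d(P)-\theta/2$ for some $0\le i<k$, replace $P$ by $P_i^-$. This can happen at most $2C_0/\theta$ times. When it stops,
\[
d(P_{i+1})\le2d(P_i)-d(P)+\theta/2\qquad(0\le i<k),
\]
so that $h_{2^{k+1}}(P)-h_{2^k}(P)=d(P_k)\le C_0+2^{k-1}\theta\le2^k\theta$.

For independent variables we have the Kaimanovich--Vershik inequality \cite{KV}
\[
h(U+V+W)-h(U+V)\le h(V+W)-h(V).
\]
It shows that $h_{j+1}(P)-h_j(P)\le\theta$ for $j\ge2^{k+1}$, and that a further convolution with $m_\Gamma$ does not increase these increments. Using (i) for the first $2^{k+1}$ factors, we get, for every $j$,
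\begin{equation}\label{eq:slow}
\E\,h(m_\Gamma*p_1*\dots*p_j)-h(m_\Gamma)\le C+\theta j .
\end{equation}
From now on, $C$ and the exponents in $\preceq$ do not depend on $j$ or $N$.

\emph{Step 2: a parallelepiped.} Fix $j$, and let $t_1,\dots,t_j$ be independent and uniform on $[1,1+\delta^{2\eps}]$. The quantity averaged in \eqref{eq:slow} lies in $[0,n+1]$. So, by (iii), dilating each $p_i$ by $t_i$ changes the left side by $o(1)$. By Markov's inequality we can fix $p_1,\dots,p_j$, all obeying the bound in (ii), such that
\[
\E_t\,h\Big(X+\sum t_iW_i\Big)\le h(m_\Gamma)+Q,\qquad Q=2(C+1+\theta j),
\]
where $X$ is uniform on $\Gamma$. Any density $q$ satisfies $\|q\|_2^2\ge\delta^{h(q)}$ by Jensen's inequality. Let $v_i=W_i-W_i'$ be differences of independent copies. Expanding the $L^2$ norm and using convexity, we obtain
\[
\mathbb P\Big(X+\sum t_iv_i\in\Gamma\Big)\ge\delta^Q .
\]

By (i), (ii) and \eqref{eq:local}, each $v_i$ falls in a given $\delta^\eps$-ball with probability $\preceq\delta^N$. So the probability that some $v_i$ is within $\delta^\eps$ of the span of the earlier ones is $\preceq\delta^{N-\eps j}$. This is less than $\delta^Q/2$ if $N$ is large in terms of $j$, $K$ and $\eps$.

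We can therefore fix $X$ and the $v_i$ so that the parallelepiped
\[
\Pi=\Big\{\sum t_iv_i:\ 1\le t_i\le1+\delta^{2\eps}\Big\}
\]
has $j$-dimensional volume at least $\delta^{3\eps j}$, and a proportion at least $\delta^Q/2$ of it lies in $\Gamma-X$. By the covering lemma in the span of the $v_i$, the set $\Pi$ is covered by $2^{j+1}\delta^{-Q}$ translates of $\Gamma-\Gamma$. Hence $|\Gamma-\Pi|\preceq\delta^{-Q}|\Gamma|$.

\emph{Step 3: oscillation.} Let $\tau$ be the uniform probability measure on $\Pi$. Plancherel's theorem in the span of the $v_i$ gives $b_\lambda(\tau,\tau)\le\lambda^{-j/2}\delta^{-3\eps j}$. Applying Lemma \ref{l:bias}(c) twice, we find for $\lambda\ge\delta^{-8\eps}$ that
\[
b_\lambda(\Gamma,\Gamma)\preceq\delta^{\eps j-2Q}\preceq\delta^{\eps j/2}.
\]
It remains to take $j$ large in terms of $K$ and $\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{p:res}}
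Fix an integer $k\ge8/\eps$, and put $\eta=1/(kC_\kappa)$ and $r=\delta^{1/k}$. Call $s\in\R$ \emph{admissible} if $\Gamma$ controls $s\Gamma$ and $\Gamma'$ controls $s\Gamma'$.

We claim that if $\lambda,\lambda'$ are two of the given frequencies, then $s=\lambda'/\lambda$ is admissible. There are functions $f,f'$ bounded by $1$, and sets $S,S'\subset\Gamma'$ of size $\succeq|\Gamma'|$, such that $|\widehat{fm_\Gamma}(\lambda y)|\succeq1$ on $S$ and $|\widehat{f'm_\Gamma}(\lambda'y)|\succeq1$ on $S'$. For some $z$,
\[
|S\cap(S'+z)|\ge\frac{|S|\,|S'|}{|\Gamma'-\Gamma'|}\succeq|\Gamma'|.
\]
So the function $\widehat{fm_\Gamma}(\xi)\,\widehat{f'm_\Gamma}(s\xi-\lambda'z)$ has modulus $\succeq1$ on a set of Lebesgue measure $\succeq|\Gamma'|$. It is the Fourier transform of a measure dominated by $m_\Gamma*m_{s\Gamma}$. If $q$ is the Lebesgue density of this convolution, then Plancherel's theorem and \eqref{eq:joint} give
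\[
\sup q\ge\int q^2\,dx\succeq|\Gamma'|\succeq1/\Leb(\Gamma).
\]
In other words, some set $F=\Gamma\cap(z'-s\Gamma)$ has $|F|\succeq|\Gamma|$. By \eqref{eq:ruzsa},
\[
|\Gamma+s\Gamma|\,|F|\le|\Gamma-\Gamma|\,|s\Gamma-s\Gamma|\preceq|\Gamma|^2.
\]
Thus $\Gamma$ controls $s\Gamma$, and the claim follows by symmetry.

The ratios of the given frequencies to a fixed one form a $\delta^\eta$-separated subset of $[-4,4]$. Admissibility survives a bounded number of ring operations, and $1$ and all $|s|\le\delta$ are admissible. By Lemma \ref{l:ring}, all $s$ with $|s|\le r$ or $|s-1|\le r$ are admissible, with a uniform exponent.

In particular $\Gamma'$ controls $\Gamma'+r\Gamma'+\dots+r^{k-1}\Gamma'$. Taking the summands from a $10r$-separated subset of $\Gamma'$ produces $\gtrsim N_r(\Gamma')^k$ points that are $\delta$-separated. Hence $N_r(\Gamma')^k\preceq|\Gamma'|$. Moreover $|\Gamma||\Gamma'|\preceq\delta^{-n}$, by Lemma \ref{l:bias}(b) at any of the given frequencies. Now \eqref{eq:joint} yields
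\[
N_r(\Gamma)^k\succeq\frac{\delta^{-n}}{|\Gamma'|}\succeq|\Gamma|\ge\delta^{-N}.
\]
If $N$ is large, Lemma \ref{l:module} applies with $1/k$ in place of $\eps$ and a larger $K$. \qed

\section{An incidence estimate for spheres}\label{s:inc}

The goal of this section is the following estimate. Falconer's method gives the first term on the right with an additional factor $\delta^{-1/2}$.

\begin{prop}\label{p:inc}
Given $\kappa\in(0,1)$, there are $\eta\in(0,1)$ and $N$, independent of $n$, as follows. Let $\mu,\nu$ be probability measures on $\delta$-sets $A,B$ with $|A|,|B|\ge\delta^{-N}$. Assume that
\[
\mu^*(\delta)\le\frac{\delta^{-\kappa}}{|A|},\qquad\nu^*(\delta)\le\frac{\delta^{-\kappa}}{|B|},\qquad\mu^*(r)\nu^*(r)\le\delta^{-2}r^n\quad(\delta\le r\le1).
\]
Then
\[
\Delta(\delta)\lesssim\delta^{-5\kappa}\big(\delta^n|A||B|\big)^{-1/2}+\delta^{-\kappa\eta}D(\delta^{1-\eta}).
\]
\end{prop}

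We write $A^+=A+B(0,\delta^{1-1/n})$. The ball here is covered by $\lesssim\delta^{-1}$ cubes of side $\delta$, so every structured set controls it.

\subsection{A smooth majorant}

\begin{lma}\label{l:maj}
Let $K,L,\eps>0$, and let $A$ have a $K$-decomposition. There is a function
\[
w=\sum_cw_c,\qquad w_c=1_{E_c}*m_{\Gamma_c}*m_{\Gamma_c},
\]
where $\Gamma_c$ runs over some of the pieces and controls $E_c$, such that $w\ge1$ on $A^+$ and
\[
\|w\|^2_{L^2(\{w>\delta^{-\eps}\})}\le\delta^L|A|.
\]
\end{lma}

\begin{proof}
By \eqref{eq:ruzsa}, the formula $|\Gamma_i-\Gamma_j|=\delta^{-d(i,j)}(|\Gamma_i||\Gamma_j|)^{1/2}$ for $i\ne j$ defines a pseudometric $d$ on the pieces. Let $V(i,r)$ be the number of pieces within distance $r$ of $i$. Let $1=r_1<r_2<\cdots$ grow quickly in terms of $K$ and $L$. There are at most $\delta^{-K}$ pieces, so for each $i$ there is $k\le\lceil2K/\eps\rceil$ with
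\[
V(i,r_{k+1})\le\delta^{-\eps/2}V(i,r_k).
\]
Sort the pieces into $O(\log(1/\delta))$ classes according to $k$ and the dyadic size of $V(i,r_k)$. In each class choose a maximal set of \emph{centres} at mutual distances greater than $2r_k$.

For a centre $c$, let $A_c$ be the union of the pieces within $2r_k$ of it, and put $E_c=A_c^+-\Gamma_c-\Gamma_c$. Then $0\le w_c\le1$, and $w_c=1$ on $A_c^+$. Hence $w\ge1$ on $A^+$ and $w\le\delta^{-K}$ everywhere. Both $E_c$ and $\supp w_c$ are covered by $\delta^{-Cr_k}$ translates of $\Gamma_c-\Gamma_c$, with $C=C(K)$.

If $c,c'$ are centres of one class and $S=\supp w_c\cap\supp w_{c'}$, then \eqref{eq:ruzsa} gives
\[
|S|\le\frac{|\Gamma_c-S|\,|S-\Gamma_{c'}|}{|\Gamma_c-\Gamma_{c'}|}\le\delta^{\,d(c,c')-C'r_k}|A|,\qquad C'=C'(K).
\]
Let $\Omega$ be the union of these sets $S$ over all classes and all pairs with $d(c,c')>r_{k+1}-r_k$. If the radii grow quickly enough, then $|\Omega|\le\delta^{L+2K}|A|$.

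Fix a point outside $\Omega$ and a class. The centres of this class whose supports contain the point all lie within $r_{k+1}-r_k$ of any one of them. Their $r_k$-balls are disjoint, have comparable cardinalities, and lie in the $r_{k+1}$-ball about that one. So there are at most $2\delta^{-\eps/2}$ of them. Hence $w\le\delta^{-\eps}$ outside $\Omega$, and the lemma follows.
\end{proof}

\subsection{Non-resonant pieces}
For $\lambda\in\I_\delta$ consider the unitary operator
\[
U_\lambda f(y)=\lambda^{n/2}\int e(\lambda|x-y|^2/2)f(x)\,dx.
\]
In our normalisation, $\|U_\lambda f\|_\infty\le\delta^{n/2}\|f\|_1$. Let $\Lambda$ denote any $1$-separated subset of $\I_\delta$.

\begin{lma}\label{l:sq}
Given $K,L,\eps>0$, there is $K'$, independent of $n$, as follows. Let $A$ have a $K$-decomposition into $(K',\eps)$-non-resonant pieces, and let $E_\lambda\subset\R^n$ satisfy $|E_\lambda||A|\le\delta^{-n-L}$. Then for all $f$ supported in $A^+$,
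\[
\sum_{\lambda\in\Lambda}\|U_\lambda f\|_{L^2(E_\lambda)}^2\lesssim\delta^{-2\eps}\|f\|_2^2.
\]
\end{lma}

\begin{proof}
Take $w$ from Lemma \ref{l:maj}. Let $g_\lambda$ be supported in $E_\lambda$, and put $u_\lambda=U_\lambda^*g_\lambda$. By duality it suffices to prove that
\[
\sum_{\lambda,\lambda'}|\langle wu_\lambda,u_{\lambda'}\rangle|\lesssim\delta^{-2\eps}\sum_\lambda\|g_\lambda\|_2^2.
\]
We can write $u_\lambda(x)=e(-\lambda|x|^2/2)\int e(\xi\cdot x)\,d\pi_\lambda(\xi)$, where
\[
\|\pi_\lambda\|\le\delta^{n/2}\|g_\lambda\|_1\le(\delta^L|A|)^{-1/2}\|g_\lambda\|_2.
\]
Using this bound where $w>\delta^{-\eps}$, and unitarity elsewhere, we get $\langle wu_\lambda,u_\lambda\rangle\le2\delta^{-\eps}\|g_\lambda\|_2^2$. By Cauchy--Schwarz, this deals with the pairs with $|\lambda-\lambda'|<\delta^{-\eps}$.

For $|\tau|\ge\delta^{-\eps}$ and any $\xi$, substituting $x=z+u+v$ with $z\in E_c$ and $u,v\in\Gamma_c$ gives
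\[
\Big|\delta^{-n}\int w_c(x)\,e(\tau|x|^2/2+\xi\cdot x)\,dx\Big|\le|E_c|\,b_\tau(\Gamma_c,\Gamma_c)\preceq\delta^{K'}|A|.
\]
So each remaining pair contributes $\preceq\delta^{K'}\|g_\lambda\|_2\|g_{\lambda'}\|_2$, with an implicit exponent independent of $K'$. Since $\#\Lambda\le1/\delta$, this is negligible for large $K'$.
\end{proof}

We now apply this lemma to both sets at once.

\begin{lma}\label{l:L1}
Given $K,\eps>0$, there is $K'$, independent of $n$, as follows. Let $A,B$ have $K$-decompositions into $(K',\eps)$-non-resonant pieces, and let $|A||B|\le\delta^{-n-K}$. If $\mu,\nu$ are measures on $A,B$ with $\mu^*(\delta),\nu^*(\delta)\le1$, then
\[
\int_{\I_\delta}|\hat\sigma|\lesssim\delta^{-3\eps-n/2}(|A||B|)^{1/2}.
\]
\end{lma}

Two spheres in orthogonal complementary subspaces show that this is sharp, apart from the factor $\delta^{-3\eps}$.

\begin{proof}
Fix a real even Schwartz function $\varphi$ with $\hat\varphi=1$ on $B(0,10)$. Put
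\[
f(x)=\int_{|x-z|\le\delta^{1-1/n}}\varphi\Big(\frac{x-z}{\delta}\Big)d\mu(z),
\]
and define $g$ from $\nu$ in the same way. Then $f$ is supported in $A^+$, and $\|f\|_1,\|f\|_2^2\lesssim|A|$; likewise for $g$. For $|z|\le5$, $\lambda\in\I_\delta$ and any fixed $k$,
\[
\int\varphi(u)\,e(\lambda|z+\delta u|^2/2)\,du=e(\lambda|z|^2/2)+O(\delta^k).
\]
To see this, expand $e(\lambda\delta^2|u|^2/2)$ by Taylor's formula and note that the derivatives of $\hat\varphi$ vanish at $-\lambda\delta z$. Truncating to $|u|\le\delta^{-1/n}$ also costs $O(\delta^k)$. Hence $|\hat\sigma(\lambda)|\lesssim\delta^{-n/2}|\langle U_\lambda f,g\rangle|+\delta$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{\lambda\in\Lambda}|\langle U_\lambda f,g\rangle|\lesssim\delta^{-3\eps}(|A||B|)^{1/2}.
\end{equation}

Let $w$ be the majorant of $B^+$ given by Lemma \ref{l:maj} with $L=K+4$, and put $u_\lambda=U_\lambda^*(wU_\lambda f)$. Then
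\[
\|u_\lambda\|_2^2\lesssim\delta^{-2\eps}\|U_\lambda f\|^2_{L^2(\supp w)}+\delta^n|A|^2\cdot\delta^{K+4}|B|.
\]
The last term is at most $\delta^4|A|$, and $|\supp w|\preceq|B|$. So Lemma \ref{l:sq} gives
\begin{equation}\label{eq:u}
\sum_\lambda\|u_\lambda\|_2^2\lesssim\delta^{-4\eps}|A|.
\end{equation}

Next we show that $u_\lambda$ lives on a small set. We have $\int|\hat w_c|\,d\xi\le|E_c|/|\Gamma_c|\preceq1$ for the usual Fourier transform. Also, conjugating multiplication by a character with $U_\lambda$ gives a translation times a unimodular function. Therefore $\|u_\lambda\|_1\le\delta^{-C}|A|$ with $C=C(K,\eps)$. The set $E_\lambda=\{|u_\lambda|\ge\delta^{C+4}\}$ thus has $|E_\lambda|\preceq|A|$, and the $L^2$ norm of $u_\lambda$ outside it is at most $\delta^2|A|^{1/2}$. Consequently
\[
|\langle U_\lambda f,g\rangle|=|\langle u_\lambda,U_\lambda^*(g/w)\rangle|\lesssim\|u_\lambda\|_2\,\|U_\lambda^*(g/w)\|_{L^2(E_\lambda)}+\delta^2(|A||B|)^{1/2}.
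\]
Here $g/w$ is real, is supported in $B^+$, and satisfies $|g/w|\le|g|$. So $|U_\lambda^*(g/w)|=|U_\lambda(g/w)|$, and Lemma \ref{l:sq} gives
\[
\sum_\lambda\|U^*_\lambda(g/w)\|^2_{L^2(E_\lambda)}\lesssim\delta^{-2\eps}|B|.
\]
Together with \eqref{eq:u} and Cauchy--Schwarz, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition \ref{p:inc}}
Since $D\gtrsim1$, we may ignore any part of $\sigma$ whose Fourier transform is $O(\delta)$ on $\I_\delta$. By Lemma \ref{l:bias}(b), we may therefore assume that $|A||B|\le\delta^{-n-4}$. The hypotheses also give $|A||B|\gtrsim\delta^{2-n}$.

Split $A$ and $B$ as in \eqref{eq:bsg}. By Lemma \ref{l:bias}(a), when estimating $b_\lambda$ we may spread the mass of each cube uniformly over that cube. H\"older's inequality and Plancherel's theorem then give, for $\lambda\in\I_\delta$,
\[
b_\lambda(\mu|_{A_0},\nu)^4\lesssim\frac{\delta^{-1}}{|B|}\cdot\delta^{-n}\cdot\frac{\delta^{-4}}{|A|^4}\,\|1_{A_0}*1_{A_0}\|_2^2\le\frac{\delta^6}{\delta^n|A||B|}\lesssim\delta^4.
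\]
So we may discard $A_0$, and similarly $B_0$. We also discard the pieces of mass less than $\delta^{K_0+1}$, whose total mass is at most $\delta$. Any remaining pieces $\Gamma\subset A$ and $\Gamma'\subset B$ satisfy \eqref{eq:joint} with $K=2K_0+5$.

Let $K'\ge2K_0+5$ be given by Lemma \ref{l:L1} for $K_0$ and $\eps=\kappa$. Let $\eta$ and $N-K_0$ be given by Proposition \ref{p:res} for $K'$ and $\eps=\kappa$. Call a piece \emph{good} if it is $(K',\kappa)$-non-resonant. Apply Lemma \ref{l:L1} to the restrictions of $\mu/\mu^*(\delta)$ and $\nu/\nu^*(\delta)$ to the unions of the good pieces. It shows that the pairs of good pieces together contribute $\lesssim\delta^{-5\kappa}(\delta^n|A||B|)^{-1/2}$ to $\Delta(\delta)$.

Now let $(\Gamma,\Gamma')$ be any other pair, and let $\sigma'$ be its part of $\sigma$. Put $\rho=\delta^{1-\eta}$, and split the Fourier transform of $\psi_\delta-\psi_{2\delta}$ with a smooth partition of unity of spacing $1/\rho$. Each term has inverse Fourier transform $O(\omega)$, where
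\[
\omega(t)=\rho^{-1}(1+|t|/\rho)^{-2}.
\]
One of the two pieces is not good. So, by Proposition \ref{p:res}, only $O(\delta^{-\kappa\eta})$ of the terms meet the set where $b_\lambda(\Gamma,\Gamma')\ge\delta^{K'}$. On the supports of the other terms, $|\hat\sigma'|\lesssim\delta^{-2}b_\lambda(\Gamma,\Gamma')\le\delta^{K'-2}$. Hence, pointwise,
\[
|\sigma'*(\psi_\delta-\psi_{2\delta})|\lesssim\delta^{-\kappa\eta}\,\sigma'*\omega+\delta^{K'-3}.
\]
There are at most $\delta^{-2K_0}$ pairs, their measures $\sigma'$ add up to at most $\sigma$, and $\sigma*\omega\lesssim D(\rho)$. Summing completes the proof. \qed

\section{Lower bound: Dipole Kakeya sets in dimension $n\ge3$}

\subsection{Passing to profiles}
Let $A\in\DK_n$ and $s=\lboxd A$. After a similarity, $A\subset B(0,1)$ and $A-A$ contains a sphere centred at the origin. Let $\delta=2^{-k^2}$ run through a sequence along which $N_\delta(A)=\delta^{-s+o(1)}$.

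Call a $\delta$-set \emph{uniform} if, for each $0\le i\le k$, all dyadic cubes of side $2^{-ik}$ that meet it contain equally many of its cubes. Pigeonholing from the finest scale upwards, as in \cite{Bo,KS}, shows that every $\delta$-set has a uniform subset of relative size $\gtrsim(2nk+2)^{-k}=\delta^{o(1)}$. So the cubes that meet $A$ can be partitioned into $\delta^{-o(1)}$ uniform sets. For some two of them, $X$ and $Y$, the set $Y-X$ covers a proportion $\delta^{o(1)}$ of the sphere.

Put $\mu=m_X$ and $\nu=m_Y$. Along a subsequence we have, uniformly in $t\in[0,1]$,
\[
\mu^*(\delta^t)=\delta^{\alpha(t)+o(1)},\qquad\nu^*(\delta^t)=\delta^{\beta(t)+o(1)},\qquad\sigma^*(\delta^t)=\delta^{M(t)+o(1)}.
\]
The three functions are non-decreasing and vanish at $0$. The first two are $n$-Lipschitz, and $M$ is $1$-Lipschitz. By uniformity, $N_{\delta^t}(X)=\delta^{-\alpha(t)+o(1)}$, and likewise for $Y$. Hence
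\[
\alpha(1),\beta(1)\le s,\qquad\alpha(t),\beta(t)\le t\uboxd A.
\]
At each of the scales $\delta^t=2^{-ik}$, at least $\delta^{-(n-1)t+o(1)}$ pairs of cubes are needed to produce the covered part of the sphere, and each pair has mass $\delta^{\alpha(t)+\beta(t)+o(1)}$. Therefore
\begin{equation}\label{eq:full}
\alpha(t)+\beta(t)\ge(n-1)t+M(t)\qquad(0\le t\le1).
\end{equation}

Put $\phi(t)=t-M(t)$. This function is non-decreasing, and $D(\delta^t)=\delta^{-\phi(t)+o(1)}$. Call $T>0$ a \emph{record} if $\phi(t)<\phi(T)$ for all $t<T$. At a record, the first and third estimates in \eqref{eq:LP} provide dyadic scales $r$ with
\begin{equation}\label{eq:record}
r=\delta^{T+o(1)},\qquad\Delta(r)\ge\delta^{-\phi(T)+o(1)}.
\end{equation}

\subsection{Upper box dimension}\label{ss:a}

\begin{prop}\label{p:star}
For every $\eps\in(0,1)$ there is $N$, independent of $n$, such that
\[
\min(\alpha(t),\beta(t))\le N\qquad\text{whenever }0\le t\le\phi(1)-\eps.
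\]
\end{prop}

\begin{proof}
We may assume that $\phi(1)\ge\eps$. Put $\kappa=\eps/13$, and take $\eta,N$ from Proposition \ref{p:inc}. Let $T\in[0,1]$ maximise $\phi(T)-2\kappa T$. Then
\[
T\ge\phi(T)\ge\phi(1)-2\kappa\ge11\kappa,
\]
and $T$ is a record. It suffices to show that $\min(\alpha(T),\beta(T))\le N$.

Suppose not. We apply Proposition \ref{p:inc} at the scale $r$ of \eqref{eq:record}, to the unions of the $r$-cubes that meet $X$ and $Y$. Its hypotheses follow from uniformity and \eqref{eq:full}. We obtain
\[
\phi(T)\le\max\Big\{5\kappa T+\frac{nT-\alpha(T)-\beta(T)}2,\ \ \kappa\eta T+\phi((1-\eta)T)\Big\}.
\]
By the choice of $T$, the second entry is at most $\phi(T)-\kappa\eta T$. By \eqref{eq:full}, the first is at most $5\kappa+\phi(T)/2$. So $\phi(T)\le10\kappa$, a contradiction.
\end{proof}

If $s<n/2-\eps$, then \eqref{eq:full} gives $\phi(1)\ge n-2s>2\eps$. Taking $t=\eps$ in Proposition \ref{p:star} and in \eqref{eq:full}, we find that
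\[
\eps\uboxd A\ge\max(\alpha(\eps),\beta(\eps))\ge(n-1)\eps-N.
\]
This proves Theorem \ref{MAIN}(a) with $C_\eps=2+N/\eps$, the case $n=2$ being trivial.

We used only that $A-A$ contains a subset of the sphere of positive outer measure. If $A$ is a countable union of sets, then the union of some two of them has this property. Hence the bound $n/2-o(1)$ holds for packing dimension as well.

\subsection{Two elementary inequalities}

\begin{lma}\label{l:sieve}
If $T$ is a record and $0\le t\le T$, then
\[
\alpha(T)\le\alpha(T-t)+\alpha(t)+t+2M(T),
\]
and the same holds for $\beta$.
\end{lma}

\begin{proof}
We may assume that $t>0$. By \eqref{eq:record} and \eqref{eq:LP}, some $\lambda=\delta^{-T+o(1)}$ has $b_\lambda(\mu,\nu)\ge\delta^{M(T)+o(1)}$. Cover $X$ by $\delta^{-\alpha(T-t)+o(1)}$ disjoint cubes $Q$ of side $\delta^{T-t}$. Rescaling $Q$ to unit size turns the frequency into $\delta^{-t+o(1)}$, so Lemma \ref{l:bias}(b) gives
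\[
b_\lambda(\mu|_Q,\nu)^2\le\mu(Q)\,\delta^{-nt+\alpha(T)+\beta(t)+o(1)}.
\]
Summing over $Q$ with Cauchy--Schwarz yields $2M(T)\ge\alpha(T)-\alpha(T-t)+\beta(t)-nt$. Now use \eqref{eq:full}.
\end{proof}

\begin{lma}\label{l:rhombus}
Let $T\in(0,1]$ and $\gamma=M(T)$. If $8\gamma<T$, then
\[
\min\big(\alpha(T-8\gamma),\beta(T-8\gamma)\big)\le4\gamma.
\]
\end{lma}

\begin{proof}
We count rhombi. Put $\rho=\delta^T$, and choose $a$ so that
\[
G=\big\{(x,y):\big||x-y|^2/2-a\big|\le\rho\big\}
\]
has $\mu\times\nu$-measure $p=\delta^{\gamma+o(1)}$. By Cauchy--Schwarz, applied twice, the quadruples with $\{x,x'\}\times\{y,y'\}\subset G$ have measure at least $p^4$. For these, the vectors $u=x-x'$ and $v=y-y'$ satisfy $|u\cdot v|\le4\rho$.

Fix a small $\zeta>0$ and put $\omega=\delta^{6\gamma+\zeta}$. We bound the measure of the quadruples with $|u||v|\ge\rho/\omega$. Fix $(x',y')\in G$, and let $\hat u,\hat v$ be the directions of $u,v$. Since $(x,y')\in G$, we have $|u|^2=2u\cdot(y'-x')+O(\rho)$. As $|u|\gtrsim\rho/\omega$, it follows that
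\[
u=2\big(\hat u\cdot(y'-x')\big)\hat u+O(\omega).
\]
So $x$ is a Lipschitz function of $\hat u$ up to an error $O(\omega)$.

Restrict $\mu$ to such $x$, and let $\mu'$ be the resulting distribution of $\hat u$ multiplied by an independent uniform scalar in $[1,2]$. Then $(\mu')^*(r)\lesssim r\mu^*(r)$ for $r\ge\omega$. Define $\nu'$ in the same way. Lemma \ref{l:bias}(b) and \eqref{eq:full} give
\[
b_\lambda(\mu',\nu')\le\delta^{-o(1)}\lambda^{-1/2}\qquad(1\le\lambda\le1/\omega).
\]
Hence the pairs $(x,y)$ in question, all of which have $|\hat u\cdot\hat v|\le4\omega$, have measure
\[
\lesssim\omega\int_0^{1/\omega}b_\lambda(\mu',\nu')\,d\lambda\le\delta^{-o(1)}\omega^{1/2}.
\]
Integrating over $(x',y')\in G$, we see that these quadruples have measure at most $p^4/2$.

Thus $|u||v|\le\rho/\omega$ with probability at least $p^4/2$. Pigeonhole the dyadic sizes of $\max(|u|,\rho)$ and $\max(|v|,\rho)$, and let $\delta\to0$ and then $\zeta\to0$. We find $t,t'\in[0,T]$ with
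\[
t+t'\ge T-6\gamma,\qquad\alpha(t)+\beta(t')\le4\gamma.
\]
Say $t\ge t'$. Then \eqref{eq:full} gives $2t'\le(n-1)t'\le4\gamma$, so that $t\ge T-8\gamma$.
\end{proof}

\subsection{Lower box dimension}
We prove Theorem \ref{MAIN}(b) for large $n$, and Theorem \ref{MAIN}(c). In both we may assume that $s<n(n-1)/(2n-1)$, so that $M(1)<1/2$ by \eqref{eq:full}. Let $T$ be the least $t$ with $\phi(t)=\phi(1)$, and put $\gamma=M(T)$. Then $T$ is a record, and
\[
T\ge\phi(T)>\tfrac12,\qquad M(1)=\gamma+1-T.
\]

\emph{Case (i): $\gamma\le T/16$.} By Lemma \ref{l:rhombus} and symmetry, we may assume that $\alpha(8\gamma)\le\alpha(T-8\gamma)\le4\gamma$. Lemma \ref{l:sieve} with $t=8\gamma$ gives $\alpha(T)\le18\gamma$.

\emph{Case (ii): $\gamma>T/16$.} Then $\gamma>1/32$. By Proposition \ref{p:star} with $\eps=1/128$ and symmetry, we may assume that $\alpha(\frac12-\frac1{128})\le N$, where $N$ is absolute. So $\alpha(T/2)\le N+n/128$. Lemma \ref{l:sieve} with $t=T/2$ gives
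\[
\alpha(T)\le2N+\frac n{64}+2\le n\gamma,
\]
provided that $n\ge n_0:=128(N+1)$.

Put $q=\max(18,n)$. If we are in Case (i), or if $n\ge n_0$, we have shown that $\alpha(T)\le q\gamma$. Therefore, by \eqref{eq:full},
\[
\alpha(1)\le q\gamma+n(1-T)\le qM(1)\le q\big(\alpha(1)+\beta(1)-(n-1)\big).
\]
Since $\alpha(1),\beta(1)\le s$, this rearranges to
\begin{equation}\label{eq:final}
s\ge\frac{q(n-1)}{2q-1}.
\end{equation}
For $n\ge n_0$ we have $q=n$, and (b) follows from \eqref{eq:final} and \eqref{eq:SY}.

For any $n\ge3$, Case (i) gives \eqref{eq:final}, whose right side is at least $(n-1)/2+1/35$. In Case (ii) we have $M(1)>1/16$, so \eqref{eq:full} gives $s>(n-1)/2+1/32$. This proves (c).

\section{Lower bound: The plane}

It remains to show that $\lboxd A\ge2/3$ for $A\in\DK_2$. We count paths of length two, as in \cite{SY}, after localising to a well-chosen arc of directions.

Take a maximal $10\delta$-separated set of directions in an arc of length $1$. For each of them choose a dipole $(x,y)$, and join the $\delta$-square of $x$, on the left, to the $\delta$-square of $y$, on the right. This gives a bipartite graph with $\gtrsim1/\delta$ edges and $\lesssim N_\delta(A)$ vertices.

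Fix $\eps>0$ and an integer $k$ with $k^\eps>16$. Consider the arcs $I$ of length $l\ge\delta$ obtained by repeated subdivision into $k$ equal parts, together with the non-empty subgraphs whose directions lie in $I$. Choose an arc and a subgraph, with $E$ edges and $V$ vertices, that maximise
\[
\Phi=\frac{E^2}{V\,l^{1+\eps}}.
\]
The whole graph shows that $\Phi\gtrsim\delta^{-2}/N_\delta(A)$. So it suffices to prove that $\Phi\lesssim\delta^{-4/3-\eps}$. This is clear if $l<k\delta$.

Otherwise divide $I$ into $k$ arcs, and keep either the odd or the even ones, so that at least $E/2$ edges are kept. Assign to each vertex an arc containing the largest number of its kept edges. Suppose that at least $E/4$ kept edges lie in the arc assigned to both of their ends. These edges form vertex-disjoint graphs, one for each arc $J$, and Cauchy--Schwarz gives
\[
\sum_J\frac{E_J^2}{V_J}\ge\frac{E^2}{16V}.
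\]
Then some $J$ has value at least $k^\eps\Phi/16>\Phi$, which is impossible.

Hence $\sum_vr_v\ge E/4$, where $r_v$ is the number of kept edges at $v$ outside its assigned arc. At $v$ there are at least $r_v^2$ ordered pairs of kept edges from different arcs, so in total there are at least $E^2/(16V)$ such pairs. The directions $\theta,\theta'$ of such a pair satisfy $|\theta-\theta'|\gtrsim l$, and the two free ends determine $\theta-\theta'$ up to $O(\delta)$. This determines the angle between $\theta$ and $\theta'$ up to $O(\delta)$, and their bisector up to $O(\delta/l)$. So each choice of free ends arises $O(1/l)$ times, and $E^2/V\lesssim V^2/l$. It follows that
\[
(E/V)^3\lesssim E/l\lesssim1/\delta,\qquad\Phi=\frac EV\cdot\frac El\cdot l^{-\eps}\lesssim\delta^{-4/3-\eps}.
\]
Together with \eqref{eq:SY}, this gives $\underline d_2=2/3$.

\section{Constructions}

\subsection{A set of box dimension $n/2$}\label{ss:ball}
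Let $Z\subset[0,1]$ consist of the numbers whose digits in base $4$ are all $0$ or $1$. Then $Z$ has box dimension $1/2$, and $Z+2\cdot Z=[0,1]$. The compact set
\[
A=(4\cdot Z)^n\cup(1-2\cdot Z)^n
\]
has box dimension $n/2$, and $A-A\supset[-1,1]^n$. Hence $\overline d_n\le n/2$, which completes the proof of Theorem \ref{MAIN}.

\subsection{The paraboloid}\label{ss:parab}
Let $n=2k+1$, and let $u,v$ range over the unit ball of $\R^k$. The set
\[
A=\{(u,0,|u|^2)\}\cup\{(0,-v,-|v|^2)\}
\]
has box dimension $(n-1)/2$, and $A-A$ contains all the points $(u,v,|u|^2+|v|^2)$. So none of the bounds for $n\ge3$ in Theorem \ref{MAIN} extends to all positively curved hypersurfaces.

\subsection{Cubes with many common partners}\label{ss:discs}
Take $n$ cubes of side $\delta$ centred at $jC\delta e_1$, $1\le j\le n$, where $C$ is a large integer. Take a second family of cubes, centred at $3nC\delta$-separated grid points of the disc
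\[
\{(z,1):\ z\in\R^{n-1},\ |z|\le\delta^{1/2}/10\},
\]
where $1/\delta$ is an integer. Each cube of the first family is joined to each cube of the second by a unit segment, and the directions of all these segments are $\delta$-separated. Thus $n$ well-separated cubes can have $\gtrsim\delta^{-(n-1)/2}$ common partners, even when no direction is used twice. This is the situation overlooked in \cite{CS}.

\end{document}
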